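# Informed Seller Problems with Many Buyers and Non-Separable Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A privately informed seller selects a mechanism for any number of privately informed buyers. For one buyer and additively separable valuations, Nishimura (2022) proved that the intuitive criterion selects exactly the Rothschild–Stiglitz–Wilson (RSW) payoffs. We determine how far this theorem extends. Intuitive equilibria exist without separability. They all yield the RSW payoffs if one set of multipliers irons a buyer's virtual surplus for every seller type and the seller's cost differences respect this ironing. These conditions are also necessary for the conclusion to survive shifts in valuation levels and duplication of seller types. Without them, even an example with two types on each side has a continuum of intuitive payoff vectors.

*Keywords:* Informed principal; Auctions; Interdependent values; Ironing; Intuitive criterion

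**JEL Classification** C72 · D44 · D82

## 1 Introduction

The owner of a house, a firm, or a license often knows something that matters to those who might buy it. Her choice of selling procedure is then a signal, and the game in which she makes this choice typically has many equilibria. This paper asks when the intuitive criterion of Cho and Kreps (1987) reduces them to a single prediction.

The general theory is due to Myerson (1983) and Maskin and Tirole (1990, 1992); see Dosis (2022) for a reexamination. Its benchmark is the *RSW allocation*, the seller's best mechanism among those that work whatever the buyers believe about her. Under sorting assumptions, Maskin and Tirole (1992) showed that the intuitive criterion selects it when the agent has no private information.

The closest work is Nishimura (2022, Theorems 3–5), who obtained this selection with a privately informed buyer. He assumed one buyer, additively separable valuations, and nonzero surplus at every type profile, and he left the case of several agents open. With several buyers, Zhao (2018) characterized the RSW mechanism as an auction with raised reserve prices; see also Cai, Riley, and Ye (2007). Koessler and Skreta (2016) allowed arbitrary buyer values but gave every seller type the same cost.

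We drop all three assumptions of Nishimura. Our first theorem shows that an intuitive equilibrium always exists. The second identifies two conditions under which all intuitive equilibria give the seller her RSW payoffs, and it bounds the distance from those payoffs when the first condition fails. The conditions cover additively separable environments. They also cover multiplicative values with arbitrary type distributions, and regular environments with non-separable values and submodular costs. The third theorem extends the selection to the buyers' payoffs on a class that contains Nishimura's.

One might hope that no such conditions are needed. This is false, and our fourth theorem shows that ours cannot be weakened. They concern only how valuations vary with the buyer's type. Whenever they fail, shifting valuation levels and duplicating seller types produces an intuitive equilibrium that dominates the RSW allocation. The reason is the exchange of slack identified by Maskin and Tirole (1990): seller types who put different prices on a buyer's incentive constraints gain from staying pooled.

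A main tool is a new deviation mechanism, which replaces the Abreu and Matsushima (1992) construction used by Nishimura. The seller does not report her type. She bets on the buyers' reports, and her bets force those reports to follow the prior distribution. The effect resembles the quotas of Jackson and Sonnenschein (2007), but it is achieved in a single transaction.

We do not compare the intuitive criterion with concepts that select seller-preferred equilibria, such as Myerson's neutral optimum or the neo-optimum of Mylovanov and Tröger (2025).

Section 2 sets up the model. Section 3 characterizes the RSW payoffs and states the two conditions. Section 4 gives an example, Section 5 presents the theorems, and Section 6 concludes. Proofs are in Appendix A.

## 2 The model

**Environment.** The seller has a type $x\in X=\{1,\dots,\bar x\}$ with prior $p_0$. Buyer $i\in\{1,\dots,n\}$ has a type $y_i\in Y_i=\{1,\dots,\bar y_i\}$ with prior $p_i$. Types are independent and priors have full support.

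An outcome is a pair $(q,t)\in K\times\mathbb R^n$ of quantities and payments. The set $K\subseteq[0,1]^n$ is compact, convex, and downward closed, and it contains the unit vectors. A single good corresponds to $K=\{q\ge0:\sum_iq_i\le1\}$. Buyer $i$ obtains $v_i(x,y_i)q_i-t_i$, and the seller obtains $\sum_i[t_i-c_i(x,y_i)q_i]$.

We assume that $v_i$ is increasing in $x$ and strictly increasing in $y_i$, and that $c_i$ is strictly increasing in $x$. "Increasing" and "decreasing" are meant weakly. Nishimura's model is a special case with $n=1$.

**Allocation and mechanism.** A *rule* is a map $q:\prod_iY_i\to K$, with interim quantities $Q_i(y_i)=E_{y_{-i}}[q_i(y)]$. It is *monotone* if each $Q_i$ is increasing. Let
$$C(x,q)=\sum_iE[c_i(x,y_i)Q_i(y_i)],\qquad A(x',x,q)=C(x,q)-C(x',q).$$
A *contract* $(q,T)$ consists of a rule and an expected revenue, and is worth $T-C(x,q)$ to type $x$. A *plan* assigns a contract $(q_x,T_x)$ to each type. It is *incentive compatible* (IC) if every type weakly prefers her own contract.

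An *allocation* $f$ maps type profiles to outcomes. It induces a plan and a vector $U^f\in\mathbb R^X$ of seller payoffs. Given a belief $\pi\in\Delta(X)$, it is *$\pi$-acceptable* if it satisfies every buyer's interim incentive and participation constraints under $\pi$. It is *feasible* if its plan is IC, $U^f\ge0$, and it is $p_0$-acceptable.

A *mechanism* $G$ is a finite simultaneous-move game form played by the seller and the buyers. Each buyer has an opt-out message that guarantees him $q_i=t_i=0$. Let $BN(G,\pi)$ be the set of allocations generated by possibly mixed Bayesian Nash equilibria of $G$ under $\pi$, in which every seller type best responds. Each such allocation is $\pi$-acceptable and has an IC plan.

**Mechanism-selection game and equilibrium.** After learning her type, the seller offers a mechanism, which is then played. As in Myerson (1983), a feasible $f$ is an *equilibrium* if for every $G$ there are $\pi$ and $f'\in BN(G,\pi)$ with $U^{f'}\le U^f$.

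**Intuitive equilibrium.** Type $x$ *loses from $G$ relative to $U$* if $U^{f'}(x)<U(x)$ for all $\pi$ and all $f'\in BN(G,\pi)$. Given an equilibrium $f$ and a mechanism $G$, let $S$ be the set of types that do not lose relative to $U^f$. The equilibrium is *intuitive* if there is no $G$ and no $x\in S$ such that
$$U^{f'}(x)>U^f(x)\quad\text{for all }\pi\in\Delta(S)\text{ and all }f'\in BN(G,\pi).$$
For $n=1$, these are Nishimura's definitions.

## 3 RSW allocation

### 3.1 Characterization

An allocation is *safe* if its plan is IC and it is acceptable under every degenerate belief. It is *RSW* if it is safe and maximizes every seller type's payoff among safe allocations.

Write $D_i(k)=\Pr(y_i\ge k)$ and $\Delta Q_i(k)=Q_i(k)-Q_i(k-1)$, with $Q_i(0)=0$. When $x$ is commonly known, a rule is implementable if and only if it is monotone. The attainable revenues are then those not exceeding
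$$R(x,q)=\sum_iR_i(x,Q_i),\qquad R_i(x,Q_i)=\sum_kD_i(k)v_i(x,k)\Delta Q_i(k).$$
The corresponding profit is
$$P(x,q)=R(x,q)-C(x,q)=\sum_iE[\phi_i(x,y_i)Q_i(y_i)],$$
where
$$\phi_i(x,k)=v_i(x,k)-\frac{D_i(k+1)}{p_i(k)}[v_i(x,k+1)-v_i(x,k)]-c_i(x,k)$$
is the *virtual surplus*. The middle term is zero at $k=\bar y_i$.

For $U\in\mathbb R^X$, define
$$\Phi_x(U)=\max\{u:\ q\text{ monotone},\ u\le P(x,q),\ u+A(x',x,q)\le U(x')\ \ \forall x'<x\}.\tag{1}$$
This is the most that type $x$ can earn after revealing herself, without attracting a lower type that currently earns $U(x')$. The following extends the recursion of Maskin and Tirole (1992, Proposition 2).

**Proposition 1.** *An RSW allocation exists. Its payoff vector $U^*$ is nonnegative and is the unique solution of $U=\Phi(U)$.*

### 3.2 Common ironing

Fix a buyer and drop his index. We first recall ironing (Myerson, 1981). For $\varphi:Y\to\mathbb R$, let $M_\varphi$ be the least concave function on $[0,1]$ lying above the points $(D(k),\sum_{y\ge k}p(y)\varphi(y))$, $k=1,\dots,\bar y+1$. Then $M_\varphi(m)$ is the maximum of $E[\varphi Q]$ over increasing $Q:Y\to[0,1]$ with mean $m$. The *gap* is
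$$g_\varphi(k)=M_\varphi(D(k))-\sum_{y\ge k}p(y)\varphi(y)\ge0.$$
If $l$ and $r+1$ are consecutive zeros of the gap, we call $\{l,\dots,r\}$ a *cell*. The ironed function $\bar\varphi(y)$ is the slope of $M_\varphi$ on $[D(y+1),D(y)]$. It is increasing and constant on cells, and for every $Q$,
$$E[\bar\varphi Q]=E[\varphi Q]+\sum_kg_\varphi(k)\Delta Q(k).\tag{2}$$
We write $g(x,k)$ for the gap of $\phi(x,\cdot)$.

Next we price the buyer's constraints, as in Myerson (1983) and Cai, Devanur, and Weinberg (2016). A *flow* assigns a mass $\lambda(y,z)\ge0$ to each $y\in Y$ and $z\in Y\cup\{0\}$ with $z\ne y$, so that outflow minus inflow at each $y\in Y$ equals $p(y)$. Here $\lambda(y,z)$ is the multiplier on the constraint that type $y$ not report $z$, and $z=0$ means opting out.

Say that $(y,z)$ *crosses* $k$ if $\min\{y,z\}<k\le\max\{y,z\}$. The balance conditions are equivalent to the following: for each $k\in Y$, the downward mass crossing $k$ exceeds the upward mass by $D(k)$. Define
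$$g^\lambda(x,k)=\sum_{(y,z)\text{ crossing }k}\lambda(y,z)\,|v(x,y)-v(x,k)|.$$
This is zero if and only if all mass crossing $k$ starts at $k$. In particular, **the zeros of $g^\lambda(x,\cdot)$ do not depend on $x$**.

For a profile $\lambda=(\lambda_i)$ of flows, let
$$V^\lambda(x,q)=\sum_i\sum_{y,z}\lambda_i(y,z)v_i(x,y)[Q_i(y)-Q_i(z)]=R(x,q)+\sum_i\sum_kg_i^\lambda(x,k)\Delta Q_i(k).\tag{3}$$
The second equality follows by linearity from the case of step functions $\mathbf 1_k(y)=\mathbf 1\{y\ge k\}$. The *canonical flow* $\lambda^0$ puts mass $D(k)$ on each $(k,k-1)$, so $V^{\lambda^0}=R$.

Our two conditions on a buyer are as follows.

**(C1)** There is a flow $\lambda$ with $g^\lambda(x,k)=g(x,k)$ for all $x$ and $k$.

**(C2)** For all $x'<x$, the function $c(x,\cdot)-c(x',\cdot)$ is decreasing and is constant on each cell of $\phi(x,\cdot)$.

Condition (C1) asks whether a finite linear system has a solution. It holds whenever
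$$\mu(k)=\frac{g(x,k)}{v(x,k)-v(x,k-1)},\qquad k\ge2,$$
is independent of $x$: add mass $\mu(k)$ to both $(k,k-1)$ and $(k-1,k)$ in the canonical flow. Hence both conditions hold in each of the following classes.

**(S)** $v(x,y)=v^0(x)+b(x)h(y)$ and $c(x,y)=c^0(x)+d(y)$, where $b>0$ and either $b\equiv1$ or $d\equiv0$. The distribution $p$ is arbitrary.

**(R)** $\phi(x,\cdot)$ is increasing for each $x$, and $c(x,\cdot)-c(x',\cdot)$ is decreasing for all $x'<x$.

Additive separability is class (S) with $b\equiv1$.

## 4 Illustrative example

Let $n=1$ and $X=Y=\{1,2\}$, with uniform priors and the following valuations.

| | $v(x,\cdot)$ | $c(x,\cdot)$ | $\phi(x,\cdot)$ | $g(x,2)$ |
|---|---|---|---|---|
| $x=1$ | $(2,10)$ | $(0,4)$ | $(-6,6)$ | $0$ |
| $x=2$ | $(10,11)$ | $(3,7)$ | $(6,4)$ | $1/2$ |

Every assumption of Nishimura (2022) holds except separability of $v$. Condition (C2) holds, but (C1) fails because only one of the two gaps is zero.

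We have $\Phi_1=3$. With a monotone rule of mean $m$, the high type earns at most $5m$, and $A(1,2,q)=3m$. Hence $\Phi_2(U)=5U(1)/8$ for $0\le U(1)\le8$, and $U^*=(3,15/8)$.

The high type would prefer to sell only to the low buyer. She can do so if she stays pooled with the low type, who sells only to the high buyer. For $\varepsilon\in[0,1/5]$, let $w=2(1+\varepsilon)/3$ and consider the plan
$$q_1=(0,1),\quad T_1=5+\varepsilon;\qquad q_2=(w,0),\quad T_2=3+\varepsilon.$$
It is IC and yields $U_\varepsilon=(3+\varepsilon,2)$. Under the prior, interim payments $5w$ and $5-w/2$ satisfy all of the buyer's constraints. They raise $4+3\varepsilon/2\ge E[T_x]$, so the plan comes from a feasible allocation (Lemma 1).

Among IC plans with $T_x\le R(x,q_x)$ for both types, the low type gets at most $3$. The high type gets at most $\max_m\min\{6m,3-3m\}=2$. The plan with $\varepsilon=0$ attains both bounds, so $(3,2)$ is the vector $U^{\lambda^0}$ of Section 5.1. By Lemma 2, every feasible allocation with payoffs at least $(3,2)$ is an equilibrium. Finally, $\Phi_2(U_\varepsilon)=5(3+\varepsilon)/8\le2$, so Proposition 2 shows that these equilibria are intuitive.

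Thus **every $U_\varepsilon$ with $0\le\varepsilon\le1/5$ is an intuitive equilibrium payoff vector, and none of them is RSW.**

## 5 Intuitive equilibrium allocation

### 5.1 Existence

Call a plan *$\lambda$-safe* if it is IC and $T_x\le V^\lambda(x,q_x)$ for every $x$. One such plan is best for all types (Lemma 2), and we denote its payoff vector by $U^\lambda$.

**Theorem 1.** *An intuitive equilibrium exists. It can be chosen so that its payoff vector is a limit of vectors $U^\lambda$.*

The proof treats $\lambda$ as a price at which seller types trade slack, following Maskin and Tirole (1990) and Mylovanov and Tröger (2012). A fixed point clears this market. Off-path beliefs come from the auxiliary-game argument of Myerson (1983, Theorem 2), as adapted by Nishimura (2022, Theorem 3).

### 5.2 Uniqueness

The next result requires neither (C1) nor (C2).

**Proposition 2.** *Every intuitive equilibrium $f$ satisfies $U^f\ge\Phi(U^f)$. If $\bar x=2$, every equilibrium satisfying this inequality is intuitive.*

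The difficulty is that a deviation must be unattractive to lower types even when buyers are optimistic and wish to buy more. In our mechanism, the seller may place a levy on any report and must return its prior expected value as a lump sum. She taxes reports that are sent too often, and this rations demand. Optimism then raises neither her sales nor her revenue.

**Theorem 2.** *Suppose that every buyer satisfies (C2), and let*
$$\Gamma=\sum_i\min_{\lambda_i}E_x\sum_k|g_i^{\lambda}(x,k)-g_i(x,k)|.$$
*Every intuitive equilibrium $f$ satisfies*
$$U^*(x)\le U^f(x)\le U^*(x)+\frac{\Gamma}{\min_{x'}p_0(x')}\qquad\text{for all }x.$$
*If every buyer also satisfies (C1), the intuitive equilibria are exactly the feasible allocations with payoff vector $U^*$. In particular, they include every RSW allocation.*

Under (C1) and (C2), pooling does not raise the seller types' total profit above what they could earn separately. If one type is subsidized, another therefore earns less than she could alone, and Proposition 2 lets her deviate.

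On a slightly smaller class, the selection also covers the buyers.

**Theorem 3.** *Suppose that each buyer belongs to class (S), or to class (R) with $\phi_i(x,\cdot)$ strictly increasing. Then every intuitive equilibrium gives all parties the same interim payoffs as some RSW allocation.*

### 5.3 Necessity

A *variant* of an environment keeps $K$ and the buyers' type distributions. It has a finite seller type space $X'$ with any full-support prior, and valuations
$$v_i'(j,y)=v_i(\xi_j,y)+\alpha_i(j),\qquad c_i'(j,y)=c_i(\xi_j,y)+\gamma_i(j).$$
Here $j\mapsto\xi_j\in X$ is increasing, and the constants must preserve the monotonicity assumptions of Section 2. A variant thus repeats or omits seller types and shifts valuation levels. It does not change how valuations depend on a buyer's type.

**Theorem 4.** *The following are equivalent.*

*(a) Every buyer satisfies (C1) and (C2).*

*(b) In every variant, all intuitive equilibria give the seller her RSW payoffs.*

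*If (a) fails, there is a variant with $2\bar x$ seller types that, for every prior on those types, has an intuitive equilibrium dominating the RSW allocation.*

Here domination means that all seller types are weakly better off and one is strictly better off. The proof chooses levels so that all but the lowest type sell nearly the same expected quantity $m$. If no single flow supports all of their choices, they gain from exchanging slack. Otherwise we obtain a flow for each $m$, and these flows can be joined into one.

## 6 Concluding remarks

The intuitive criterion selects the RSW payoffs well beyond bilateral trade with separable values. Neither the number of buyers nor separability is the essential issue. What matters is whether the seller's types agree on the prices of each buyer's incentive constraints.

The results have limits. Types are finite and independent, and a buyer's value does not depend on other buyers' types. Theorem 4 concerns the family of variants, so an individual environment may violate the conditions and still select the RSW payoffs. When the conditions fail and the seller has more than two types, we give existence and bounds but no complete description of the intuitive equilibria.

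## A Appendix

**Proof of Proposition 1.** Since $\Phi_x$ depends only on coordinates below $x$, the equation $U=\Phi(U)$ has a unique solution $\tilde U$. It is nonnegative because, inductively, no trade is admissible in (1). The payoffs of a safe allocation satisfy $U\le\Phi(U)$. As $\Phi$ is increasing, induction gives $U\le\tilde U$.

Let $q_x$ solve (1) at $\tilde U$, and set $T_x=\tilde U(x)+C(x,q_x)\le R(x,q_x)$. It remains to show that this plan is IC. The upward constraints hold by construction. Suppose that the plan is IC among the types below $x$, and let $x'<x$. The contract of $x'$ attracts no type below $x$. Also $T_{x'}\le R(x',q_{x'})\le R(x,q_{x'})$, because $q_{x'}$ is monotone and values are increasing in $x$. This contract is therefore admissible in the problem of type $x$, so it gives her at most $\tilde U(x)$. ∎

**Lemma 1.** *A plan is induced by a $\pi$-acceptable allocation if and only if $E^\pi[T_x]\le E^\pi[V^\lambda(x,q_x)]$ for every profile $\lambda$ of flows.*

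*Proof.* Given the rules, buyer $i$'s constraints on his interim payments are
$$\bar t_i(y)-\bar t_i(z)\le E^\pi_x\big[v_i(x,y)(Q_{x,i}(y)-Q_{x,i}(z))\big],\qquad\bar t_i(0)=0.$$
The dual of maximizing $E[\bar t_i]$ subject to these constraints is minimization over flows. Weak duality gives necessity. Conversely, the inequality bounds each dual problem, so there are admissible interim payments with total mean $\bar T\ge E^\pi[T_x]$. Set $t_i(x,y)=\bar t_i(y_i)+(T_x-\bar T)/n$. The added term is independent of the buyer's report and has nonpositive mean under $\pi$. ∎

Call $U\in\mathbb R^X$ *sustainable* if the following holds. For every $G$ and every nonempty $S\subseteq X$ such that all types outside $S$ lose from $G$ relative to $U$, there are $\pi\in\Delta(S)$ and $f\in BN(G,\pi)$ with $U^f\le U$. A feasible allocation with sustainable payoffs is an equilibrium (take $S=X$) and is intuitive (take $S$ to be the non-losing types).

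**Lemma 2.** *(i) A best $\lambda$-safe plan exists, and $U^\lambda$ is nonnegative and continuous in $\lambda$. (ii) Each $U^\lambda$ is sustainable. (iii) Limits of sustainable vectors are sustainable.*

*Proof.* (i) No trade is $\lambda$-safe. In $\lambda$-safe plans, revenues are bounded above, and IC bounds their differences. Hence each type has a best $\lambda$-safe plan. Giving each type her own contract from her best plan yields a $\lambda$-safe plan that is best for all. Lowering all revenues by a constant shows that $|U^\lambda(x)-U^{\lambda'}(x)|\le\max|V^\lambda-V^{\lambda'}|$.

(ii) A best plan maximizes the sum of payoffs over the convex set of IC plans, subject to $T_x\le V^\lambda(x,q_x)$. No trade with a constant negative revenue satisfies these constraints strictly. So there are multipliers $\rho\ge0$ such that every IC plan, with payoffs $U$, satisfies
$$\sum_x[U(x)-U^\lambda(x)]\le\sum_x\rho(x)[T_x-V^\lambda(x,q_x)].\tag{A.1}$$

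Fix $G$, $S$, and $\varepsilon\in(0,1)$. For $\chi\in[\varepsilon,1]^S$, let $\pi\in\Delta(S)$ be proportional to $(\rho+\varepsilon)\chi$. Kakutani's theorem gives $\chi$ and an equilibrium of $(G,\pi)$ such that $\chi(x)=1$ if $x$ earns more than $U^\lambda(x)$, and $\chi(x)=\varepsilon$ if she earns less.

Let $\varepsilon\to0$ along a convergent subsequence, and put $\chi=0$ outside $S$. We obtain $\pi\in\Delta(S)$ and $f\in BN(G,\pi)$ such that $\rho\chi$ is a nonnegative multiple of $\pi$. Moreover, $\chi(x)=1$ if $U^f(x)>U^\lambda(x)$, and $\chi(x)=0$ if $U^f(x)<U^\lambda(x)$.

Give type $x$ her contract in $f$ with weight $\chi(x)$ and her best $\lambda$-safe contract with the remaining weight. Her payoff is $\max\{U^f(x),U^\lambda(x)\}$, and this plan is IC because both components are. The right side of (A.1) is nonpositive for this plan, by Lemma 1 and $\lambda$-safety. Hence $U^f\le U^\lambda$.

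(iii) For fixed $G$, the set of pairs of a belief and an equilibrium strategy profile is compact. A type that loses relative to $U$ therefore also loses relative to all nearby vectors. Take a convergent subsequence of the supporting beliefs and equilibria. ∎

**Proof of Theorem 1.** For $L\ge1$, let $\Lambda_L$ be the compact convex set of flow profiles with entries at most $L$. It contains $\lambda^0$. Map each $\lambda\in\Lambda_L$ to its best $\lambda$-safe plans, and map each plan to the minimizers of $E[V^{\lambda'}(x,q_x)]$ over $\lambda'\in\Lambda_L$. By Lemma 2(i), these correspondences are bounded and have closed graphs and nonempty convex values.

Kakutani's theorem gives $\lambda_L$ and an IC plan with payoffs $U^{\lambda_L}\ge0$ such that
$$E[T_x]\le E[V^{\lambda_L}(x,q_x)]\le E[V^{\lambda'}(x,q_x)]\qquad\text{for all }\lambda'\in\Lambda_L.$$
Nonnegative payoffs and the choice $\lambda'=\lambda^0$ bound these plans uniformly in $L$. A limit plan as $L\to\infty$ is IC, has nonnegative payoffs, and satisfies the inequality of Lemma 1 under the prior for all flows. It therefore comes from a feasible allocation. Its payoffs are sustainable by Lemma 2. ∎

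The next lemma constructs the deviation mechanism.

**Lemma 3.** *Let $x\in X$, let $q$ be monotone, and let $u<P(x,q)$ and $\varepsilon>0$. There is a mechanism $G$ such that, for every $\pi$ and every $f\in BN(G,\pi)$:*

*(i) $U^f(x')\le u+A(x',x,q)$ for all $x'<x$;*

*(ii) $U^f(x)\ge u-n\varepsilon$ if $\pi$ is concentrated on $\{x,\dots,\bar x\}$.*

*Proof.* Replace $q$ by a maximizer of $P(x,\cdot)$ among the monotone rules whose interim quantities are pointwise at most those of $q$. This preserves $u<P(x,q)$ and only tightens (i). We may thus assume that no monotone rule with smaller interim quantities gives type $x$ a higher profit. Let $\beta=P(x,q)-u>0$.

For $0\le s<Q_i(\bar y_i)$, let $\theta_i(s)=\min\{y:Q_i(y)>s\}$. Define the tariff
$$\tau_i(w)=\int_0^w[v_i(x,\theta_i(s))-\varepsilon]\,ds,\qquad0\le w\le Q_i(\bar y_i).$$
Choose $H$ larger than $\max|v_i|+\max|\tau_i|$ for all $i$.

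The seller chooses levies $\ell_i\in\{0,H\}^{Y_i}$ for each buyer. Buyer $i$ either opts out or sends $(k_i,a_i)\in Y_i\times\{0,1\}$. In the latter case he receives $a_iq_i(k_1,\dots,k_n)$, with $k_j=1$ for any buyer $j$ who opts out. He pays
$$\tau_i(a_iQ_i(k_i))+\ell_i(k_i)-\sum_kp_i(k)\ell_i(k)-\beta/n.$$
These quantities lie in $K$ because $K$ is downward closed. Fix any $\pi$ and any equilibrium.

**Step 1: reports follow the prior.** Choosing $a_i=0$ and drawing $k_i$ from $p_i$ earns $\beta/n>0$, so nobody opts out. Let $\nu_i$ be the distribution of $k_i$. The levies affect each seller type's payoff only through $\sum_i\sum_k\ell_i(k)[\nu_i(k)-p_i(k)]$.

If $\nu_i\ne p_i$, choose $k,k'$ with $\nu_i(k)>p_i(k)$ and $\nu_i(k')<p_i(k')$. Every seller type sets $\ell_i(k)=H$ and $\ell_i(k')=0$. A buyer who reports $k$ then gains by sending $(k',0)$, a contradiction. So $\nu_i=p_i$ for all $i$, and the levies raise zero expected net revenue.

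**Step 2: demand is rationed.** Fix a buyer and drop his index. By Step 1 and independence, the message $(k,a)$ gives him expected quantity $Z=aQ(k)$. His payoff is $v^\pi(y)Z-\tau(Z)-\zeta(k)$, where $v^\pi=E^\pi_x[v(x,\cdot)]$ and $\zeta$ does not depend on his type. Since $v^\pi$ is strictly increasing, every $Z$ chosen by a higher type is at least every $Z$ chosen by a lower type.

We claim that $Z\le Q(y)$ almost surely. If type $y$ sometimes chose $Z>Q(y)$, all higher types would always do so, giving $\Pr(Z>Q(y))>D(y+1)$. But $Z>Q(y)$ requires $k>y$, which has probability $D(y+1)$.

**Step 3: proof of (i).** Let $r_s(y)=\Pr(Z>s\mid y)$. By Step 2, $r_s$ is increasing and vanishes below $\theta(s)$. Hence
$$v(x,\theta(s))E[r_s]=v(x,\theta(s))\sum_kD(k)\Delta r_s(k)\le R_i(x,r_s).$$
Integrating over $s$ gives $E[\tau(Z)]\le R_i(x,Q')$, where $Q'(y)=E[Z\mid y]$ is increasing and at most $Q(y)$.

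The equilibrium rule $q'$ is the same for all seller types. Type $x$ earns at most $P(x,q')-\beta\le P(x,q)-\beta=u$. A type $x'<x$ earns $A(x',x,q')\le A(x',x,q)$ more than she does.

**Step 4: proof of (ii).** Each buyer type $y$ weakly prefers his equilibrium message to $(y,1)$. Average over $y$. The $\zeta$ terms cancel by Step 1, leaving
$$E[v^\pi(y)Z-\tau(Z)]\ge E[v^\pi(y)Q(y)-\tau(Q(y))].$$
For $s<Q(y)$, the marginal tariff is at most $v(x,y)-\varepsilon<v^\pi(y)$. Thus $w\mapsto v^\pi(y)w-\tau(w)$ is strictly increasing on $[0,Q(y)]$. With Step 2, this forces $Z=Q(y)$ almost surely. The tariff therefore raises $R_i(x,Q)-\varepsilon E[Q]$, and type $x$ earns at least $P(x,q)-\beta-n\varepsilon$. ∎

**Proof of Proposition 2.** Write $U=U^f$, and suppose that $\Phi_x(U)>U(x)$. Let $q$ solve (1). Choose $u\in(U(x),\Phi_x(U))$ and $\varepsilon>0$ with $n\varepsilon<u-U(x)$. Every type below $x$ loses from the mechanism of Lemma 3. Type $x$ gains under every belief that excludes those types. So $f$ is not intuitive.

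Now let $\bar x=2$, let $f$ be an equilibrium with $U\ge\Phi(U)$, and fix $G$. If neither type loses, the definition of equilibrium supplies a belief and a continuation equilibrium in which nobody gains. Suppose that $x$ is the only non-losing type. Under the belief concentrated on $x$, her continuation contract has a monotone rule $q$ and gives her at most $P(x,q)$. It gives the other type less than that type's equilibrium payoff. Hence $x$ earns at most $\Phi_x(U)\le U(x)$. ∎

**Lemma 4.** *Let $q$ be a rule, and partition each $Y_i$ into intervals. There is a monotone rule $\hat q$ such that each $\hat Q_i$ is constant on these intervals and $E[h\hat Q_i]\ge E[hQ_i]$ for every increasing $h$ that is constant on them.*

*Proof.* Let $\omega$ be uniform on $[0,1]$. Let $y_i$ be the $\omega$-quantile of $p_i$, and let $y_i'$ be the $\omega$-quantile of $p_i$ when types are ordered by $Q_i$. Given a report in an interval $I$, draw a substitute from the law of $y_i'$ conditional on $y_i\in I$. Do this independently for all buyers and apply $q$ to the substitutes.

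The substitutes have distribution $p_i$, so $\hat Q_i=E[Q_i(y_i')\mid y_i\in I]$ on $I$. This is increasing. By the rearrangement inequality, $E[h\hat Q_i]=E[h(y_i)Q_i(y_i')]\ge E[hQ_i]$. ∎

**Proof of Theorem 2.** Let $f$ be intuitive, with rules $q_x$ and payoffs $U$. Proposition 2 and induction give $U\ge U^*$.

**Step 1.** We claim that if $q$ is monotone and $U(x)+A(x',x,q)\le U(x')$ for all $x'<x$, then
$$P(x,q)\le U(x).\tag{A.2}$$
Otherwise $P(x,q)>U(x)\ge0$, so $q$ involves trade and $A(x',x,q)>0$ for $x'<x$. Scaling $q$ down slightly makes all constraints in (1) strict at $u=U(x)$. Then $\Phi_x(U)>U(x)$, contradicting Proposition 2.

**Step 2.** Apply Lemma 4 to $q_x$, using the cells of $\phi_i(x,\cdot)$, and call the result $\hat q_x$. By (C2), we may take $h=c_i(x',\cdot)-c_i(x,\cdot)$ for $x'<x$. Together with IC, this gives
$$U(x)+A(x',x,\hat q_x)\le U(x)+A(x',x,q_x)\le U(x').\tag{A.3}$$
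Let $\bar P(x,q)=\sum_iE[\bar\phi_i(x,\cdot)Q_i]$. Because the interim quantities of $\hat q_x$ are constant on cells, (2) gives $P(x,\hat q_x)=\bar P(x,\hat q_x)$. Taking $h=\bar\phi_i(x,\cdot)$ shows that this is at least $\bar P(x,q_x)$.

Now use Lemma 1 with the flows that attain $\Gamma$. Equations (2) and (3), with $|\Delta Q_i|\le1$, yield
$$E[U(x)]\le E[\bar P(x,q_x)]+\Gamma\le E[P(x,\hat q_x)]+\Gamma.\tag{A.4}$$

**Step 3.** By (A.2)–(A.4), the numbers $U(x)-P(x,\hat q_x)$ are nonnegative and have mean at most $\Gamma$. Each is therefore at most $\delta=\Gamma/\min p_0$. Suppose inductively that $U(x')-\delta\le U^*(x')$ for $x'<x$. By (A.3), the pair $(\hat q_x,U(x)-\delta)$ is admissible in the problem defining $\Phi_x(U^*)$. Hence $U(x)-\delta\le U^*(x)$.

Under (C1), $\Gamma=0$, so the intuitive equilibrium of Theorem 1 has payoffs $U^*$. Whether a feasible allocation is an intuitive equilibrium depends only on its payoff vector. This proves the remaining claims. ∎

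**Proof of Theorem 3.** Keep the preceding notation. Since $\Gamma=0$, (A.2) makes both inequalities in (A.4) equalities. For a buyer with strictly increasing virtual surplus, equality in the rearrangement inequality forces each $Q_{x,i}$ to be increasing.

For a buyer in class (S), drop the index. His incentive constraints make $B(y)=E_x[b(x)Q_x(y)]$ increasing. We adapt an argument of Gershkov et al. (2013). Consider the families $(Q'_x)$ obtained by randomizing his report, separately for each $x$, in a way that preserves both $p$ and $B$. Choose one that minimizes $E[b(x)Q'_x(y)^2]$.

If $\Delta Q'_x(k)<0$ for some $x$, then $\Delta Q'_{x'}(k)>0$ for some $x'$. Exchange small masses of the reports $k-1$ and $k$ under both $x$ and $x'$, in the proportion that preserves $B$. This lowers the objective, a contradiction. So each $Q'_x$ is increasing.

Doing this for all buyers in class (S) produces monotone rules $q'_x$. Their functional forms imply that $A(x',x,q'_x)=A(x',x,q_x)$ for all $x,x'$, and that $E[P(x,q'_x)]=E[P(x,q_x)]$. Lemma 1 with $\lambda^0$, followed by (A.2), gives
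$$E[U(x)]\le E[P(x,q_x)]=E[P(x,q'_x)]\le E[U(x)].$$
Thus $P(x,q'_x)=U(x)=U^*(x)$ for all $x$. With maximal payments, the rules $q'_x$ form an RSW allocation.

Equality also shows that the buyers' local downward constraints and lowest participation constraints bind in $f$. In both allocations, buyer type $y$ therefore earns
$$\sum_{k=2}^yE_x\big[(v(x,k)-v(x,k-1))Q_x(k-1)\big],$$
with $Q'_x$ in place of $Q_x$ in the RSW allocation. This expression is unchanged by the construction. ∎

For the last lemma, fix a buyer and drop his index. Fix $\kappa>0$ and $m\in(0,1)$. Let $\xi_j=\lceil j/2\rceil$ for $j=1,\dots,2\bar x$. For $j\ge2$, define
$$\varphi_j=\phi(\xi_j,\cdot)-\kappa[c(\xi_j,\cdot)-c(\xi_{j-1},\cdot)],\qquad W_j^\lambda(Q)=E[\varphi_jQ]+\sum_kg^\lambda(\xi_j,k)\Delta Q(k),$$
and write $M_j=M_{\varphi_j}$.

**Lemma 5.** *Suppose that no flow $\lambda$ satisfies*
$$W_j^\lambda(Q)\le M_j(m)\quad\text{for all }j\ge2\text{ and all }Q:Y\to[0,1]\text{ with }E[Q]=m.\tag{A.5}$$
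*Then some variant with $2\bar x$ seller types has, for every prior on those types, an intuitive equilibrium that dominates the RSW allocation.*

*Proof.* The largest violation of (A.5) is a maximum of finitely many affine functions of $\lambda$, and it is positive on the polyhedron of flows. By linear programming it attains a positive minimum $2\eta$. Put $\varepsilon=\eta/(1+\kappa)$.

**Step 1: the variant.** Choose $1=m_1>m_2>\dots>m_{2\bar x}>0$, with $m_j$ close to $m$ for $j\ge2$. Set $s_1=1$, $\gamma_1=0$, and
$$s_j=\frac{\kappa}{1+\kappa}\frac{m_{j-1}}{m_j}s_{j-1},\qquad\gamma_j=\gamma_{j-1}+\frac{s_j}{\kappa}.$$
Let $\alpha_j=\gamma_j+s_j$. Then $\alpha_j-\alpha_{j-1}=s_{j-1}(m_{j-1}/m_j-1)>0$. For large $L$, define
$$v'(j,\cdot)=v(\xi_j,\cdot)+L\alpha_j,\qquad c'(j,\cdot)=c(\xi_j,\cdot)+L\gamma_j.$$
Raise the cost of serving every other buyer, by amounts strictly increasing in $j$, until it exceeds his value. Serving those buyers lowers profit and tightens the constraints in (1), so we take RSW rules that do not serve them.

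Below, $O(1)$ denotes a term bounded as $L\to\infty$, uniformly over flows and rules. The numbers $u_j=s_jm_j$ satisfy
$$u_{j-1}-u_j=u_j/\kappa=m_j(\gamma_j-\gamma_{j-1}).$$
Since $m_j$ is strictly decreasing, summing these identities gives
$$u_j+m_j(\gamma_j-\gamma_h)\le u_h,\quad\text{strictly unless }h\in\{j-1,j\}.\tag{A.6}$$
Write $A_j(Q)=E[(c'(j,\cdot)-c'(j-1,\cdot))Q]=L(s_j/\kappa)E[Q]+O(1)$. In the variant, for $j\ge2$,
$$P(j,Q)=E[\varphi_jQ]+\kappa A_j(Q),\qquad V^\lambda(j,Q)-C(j,Q)=W_j^\lambda(Q)+\kappa A_j(Q).\tag{A.7}$$

**Step 2: its RSW payoffs.** Let $Q_j^*$ be the RSW rule of type $j\ge2$. By (A.7) and the constraint of type $j-1$,
$$U^*(j)\le M_j(E[Q_j^*])+\kappa[U^*(j-1)-U^*(j)].\tag{A.8}$$
Clearly $U^*(1)=Lu_1+O(1)$. Inductively, (A.8) gives $U^*(j)\le Lu_j+O(1)$. By (A.6), the constant rule $m_j$ gives the reverse bound in (1). Hence $U^*(j)=Lu_j+O(1)$.

The inequalities $U^*(j)\le P(j,Q_j^*)$ and $A_j(Q_j^*)\le U^*(j-1)-U^*(j)$ now imply $E[Q_j^*]=m_j+O(1/L)$. Taking the $m_j$ close enough to $m$, and then $L$ large, we obtain
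$$M_j(E[Q_j^*])\le M_j(m)+\eta/2.\tag{A.9}$$

**Step 3: some type gains at every flow.** Fix any profile of flows, with component $\lambda$ for our buyer. Choose $j$ and $Q$ with mean $m$ such that $W_j^\lambda(Q)\ge M_j(m)+2\eta$. Mix $Q$ with the constant $0$ or $1$ to obtain $\tilde Q$ with
$$A_j(\tilde Q)=U^*(j-1)-U^*(j)-\varepsilon.$$
Then $E[\tilde Q]=m_j+O(1/L)$, and the weight on the constant is at most $|m_j-m|/\min\{m,1-m\}+O(1/L)$.

We have $W_j^\lambda(0)=0$ and $W_j^\lambda(1)\ge E[\varphi_j]$ for every flow. The parameters can therefore be chosen, independently of $\lambda$, so that $W_j^\lambda(\tilde Q)\ge M_j(m)+3\eta/2$. By (A.7)–(A.9),
$$V^\lambda(j,\tilde Q)-C(j,\tilde Q)\ge U^*(j)+\eta-\kappa\varepsilon=U^*(j)+\varepsilon.$$

Give type $j$ the rule $\tilde Q$ and the revenue that yields her $U^*(j)+\varepsilon$. Leave all other types with their RSW contracts. Type $j-1$ is indifferent to the new contract. By (A.6), all remaining types strictly prefer their own contracts when $L$ is large. The RSW contracts satisfy the revenue bounds by Lemma 1 applied to degenerate beliefs, so the new plan is $\lambda$-safe.

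Thus every $U^\lambda$ is at least $U^*$ and exceeds it by at least $\varepsilon$ in some coordinate. The same is true of every limit of these vectors. Theorem 1 completes the proof. ∎

**Proof of Theorem 4.** Adding constants to $v(x,\cdot)$ and $c(x,\cdot)$ changes neither $g$ nor $g^\lambda$. Variants therefore inherit (C1) and (C2), and Theorem 2 shows that (a) implies (b).

For the converse and the final claim, fix a buyer. By Lemma 5, it suffices to derive (C1) and (C2) assuming that (A.5) has a solution for every $\kappa$ and $m$. We use the conventions $g^\lambda(x,\bar y+1)=0$ and $\mathbf 1_{\bar y+1}=0$.

**Step 1: one flow for each cell.** Fix $\kappa>0$, $k\in Y$, and $m\in(D(k+1),D(k))$, and let $\lambda$ satisfy (A.5). For $j\ge2$, let $\{l,\dots,r\}$ be the cell of $\varphi_j$ containing $k$.

Choose $\theta\in(0,1)$ so that $Q^\circ=\theta\mathbf 1_l+(1-\theta)\mathbf 1_{r+1}$ has mean $m$. Then $E[\varphi_jQ^\circ]=M_j(m)$. Since $g^\lambda\ge0$, (A.5) forces $g^\lambda(\xi_j,\cdot)$ to vanish at $l$ and $r+1$. It also shows that $Q^\circ$ maximizes $W_j^\lambda$ among functions $Y\to[0,1]$ with mean $m$.

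For $l<k'\le r$, choose $a$ so that $F=\mathbf 1_{k'}-a\mathbf 1_l-(1-a)\mathbf 1_{r+1}$ has mean zero. This function vanishes outside the cell, where $Q^\circ$ may be $0$ or $1$, and $Q^\circ=\theta$ inside it. Small perturbations of $Q^\circ$ by $\pm F$ are thus admissible, so
$$0=W_j^\lambda(F)=g^\lambda(\xi_j,k')-g_{\varphi_j}(k').$$
We conclude that
$$g^\lambda(\xi_j,\cdot)=g_{\varphi_j}\quad\text{on }\{l,\dots,r+1\}.\tag{A.10}$$
The zeros of $g^\lambda(x,\cdot)$ do not depend on $x$, so the cell containing $k$ is the same for all $j$. As $k$ was arbitrary, all the $\varphi_j$ have the same cells.

**Step 2: proof of (C2).** Let $e_x=c(x+1,\cdot)-c(x,\cdot)$. We have $\varphi_{2x}=\phi(x,\cdot)$ and $\varphi_{2x+1}=\varphi_{2x+2}-\kappa e_x$. Since $\xi_{2x+1}=\xi_{2x+2}$, (A.10) shows that these last two functions have the same gaps. By (2), the ironed version of $\varphi_{2x+1}$ is $\bar\phi(x+1,\cdot)-\kappa e_x$.

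This function is constant on the common cells and increasing, for every $\kappa>0$. Hence $e_x$ is constant on cells and decreasing. Summing over adjacent types gives (C2).

**Step 3: proof of (C1).** For each cell $I=\{l,\dots,r\}$, (A.10) supplies a flow $\lambda_I$ with $g^{\lambda_I}(x,\cdot)=g(x,\cdot)$ on $\{l,\dots,r+1\}$ for every $x$. In this flow, all mass crossing $l$ starts at $l$, and all mass crossing $r+1$ starts at $r+1$. Consequently, a pair $(y,z)$ with positive mass crosses a point of $\{l+1,\dots,r+1\}$ only if $z\in I$. If $z\in I$, it crosses no point outside that set.

Define $\lambda(y,z)=\lambda_I(y,z)$ when $z\in I$. Put $\lambda(1,0)=1$ and $\lambda(y,0)=0$ for $y>1$. Each $k\in\{l+1,\dots,r+1\}\cap Y$ is crossed by exactly the same masses under $\lambda$ as under $\lambda_I$. The point $k=1$ is crossed only by $(1,0)$. Therefore $\lambda$ is a flow and $g^\lambda=g$. ∎
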